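# K3 carpets on minimal rational surfaces: a short proof of the smoothing and Hilbert point theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bangere, Mukherjee and Raychaudhury proved that every projective K3 carpet on $S=\mathbb P^2$ or $S=\mathbb F_e$ is smoothable. They also proved that, for an embedding by a complete linear series, its Hilbert point is singular exactly when $S=\mathbb F_e$ with $e\geq 3$. We give a short proof that applies to every projective embedding. The normal bundle of the carpet maps onto $K_S^{-2}$, and the kernel has no higher cohomology. Both assertions follow from this fact, the Jacobian criterion, and the deformation of $\mathbb F_e$ to $\mathbb F_0$ or $\mathbb F_1$. We also recover the count of embedded K3 carpets.

## 1. Introduction

K3 carpets are double structures on smooth surfaces with trivial dualizing sheaf and irregularity zero. They are two-dimensional counterparts of the canonical ribbons of Bayer and Eisenbud [BE]. Their smoothings and Hilbert points were studied on rational normal scrolls in [GP], on Enriques surfaces in [GGP], and on $\mathbb P^2$ and all Hirzebruch surfaces in [BMR]. This article reproves the two theorems stated in the introduction of [BMR]. The first describes the carpets on a given embedded surface.

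**Theorem 1.1** (See Section 3; cf. [BMR, Theorem 1.1]). *Let $S\subset\mathbb P^N$ be isomorphic to $\mathbb P^2$ or $\mathbb F_e$, with $N+1\geq h^0(\mathcal O_S(1))$. The K3 carpets in $\mathbb P^N$ supported on $S$ correspond to the nowhere vanishing sections of $\mathcal N_{S/\mathbb P^N}\otimes K_S$, up to scalars. These sections form a Zariski open set, and the following hold.*

1. *If $S=\mathbb F_e$ and $\mathcal O_S(1)=\mathcal O_S(aC_0+bf)$, the open set is non-empty and*
$$h^0(\mathcal N_{S/\mathbb P^N}\otimes K_S)=\tfrac12(N+1)(a-1)(2b-2-ae)+1.$$
2. *If $S=\mathbb P^2$ and $\mathcal O_S(1)=\mathcal O_{\mathbb P^2}(d)$, the open set is non-empty exactly when $d\geq3$, and*
$$h^0(\mathcal N_{S/\mathbb P^N}\otimes K_S)=\tfrac12(N+1)(d-1)(d-2).$$

The second is the main theorem. Its proof below does not use Theorem 1.1. In [BMR] the assertions on Hilbert points are made for complete linear series, a hypothesis we do not need.

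**Theorem 1.2** (See Theorems 4.2, 4.4 and 5.1; cf. [BMR, Theorem 1.2]). *Let $\widetilde S\subset\mathbb P^N$ be a K3 carpet supported on $S=\mathbb P^2$ or $S=\mathbb F_e$, $e\geq0$. Then $\widetilde S$ is a flat limit of smooth K3 surfaces in $\mathbb P^N$. Moreover:*

1. *If $S=\mathbb F_e$, the Hilbert scheme is smooth at $[\widetilde S]$ if and only if $e\leq2$.*
2. *If $S=\mathbb P^2$, the Hilbert scheme is smooth at $[\widetilde S]$.*

The proof in [BMR] has two stages. The smoothing is built by deforming a K3 double cover of $S$ to an embedding. This uses the deformation theory of finite morphisms, the deformation space of polarized K3 surfaces, and a criterion of Gallego, González and Purnaprajna (see [BMR, Proposition 4.2]). The tangent space at the Hilbert point is then computed from five further exact sequences and compared with that of a smooth K3 surface. Later work keeps to this method: [BGM] smooths ribbons by deforming morphisms, and [M] quotes the theorem from [BMR] and [GP].

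Here both stages rest on Proposition 2.3. It says that a natural map $\mathcal N_{\widetilde S/\mathbb P^N}\to K_S^{-2}$ is surjective on $H^0$ and bijective on $H^1$ and $H^2$. For $\mathbb P^2$, $\mathbb F_0$, $\mathbb F_1$ and $\mathbb F_2$, the Hilbert point is therefore smooth. A suitable curve through it deforms the local equation $y^2=0$ to $y^2=t(B+\cdots)$, where $B$ defines a smooth member of $|-2K_S|$, and this is a smoothing. For $e\geq3$ the carpet is a limit of carpets on $\mathbb F_0$ or $\mathbb F_1$. It is therefore smoothable, and its Hilbert point is singular because $h^1(K_S^{-2})$ jumps. No double covers, moduli of K3 surfaces or dimension counts of Hilbert components are needed.

Several ingredients come from earlier work.

- The description of carpets in §2.1 is that of [BE], [GP] and [GGP].
- The quotient $K_S^{-2}$ of the normal bundle appears in [GGP, §4] and [BMR, §5]. It is the cotangent sheaf $\mathcal T^1$ of the carpet.
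- Smoothing a scheme by lifting a section of $\mathcal T^1$ is a standard idea (see [T]). Deopurkar [D] uses $\mathcal T^1$ to study deformations of ribbons on $\mathbb P^1$.
- The degeneration in Lemma 4.3 is the one in [BMR, Theorem 4.4], written out with an explicit family.

What we add is the sequence (2.5), which handles the whole kernel at once, and the resulting reversal of the argument, in which unobstructedness comes first and yields the smoothing. A related reduction to the normal bundle of $S$, for the twist by $\mathcal O(-1)$ on scrolls, is described in [M, §1.1].

**Convention.** The ground field is $\mathbb C$. Throughout, $S\subset\mathbb P^N$ is isomorphic to $\mathbb P^2$ or $\mathbb F_e$, and we put $K=K_S$ and $H=\mathcal O_S(1)$. For a closed subscheme $Z\subset\mathbb P^N$ we write $\mathcal N_Z=\mathcal Hom(\mathcal I_Z,\mathcal O_Z)$. Besides duality, Riemann–Roch, Kodaira vanishing, Bertini's theorem and semicontinuity, we use two textbook results.

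**(A)** The tangent space to the Hilbert scheme at $[Z]$ is $H^0(\mathcal N_Z)$. If $Z$ is a local complete intersection and $H^1(\mathcal N_Z)=0$, then $[Z]$ is a smooth point [H2, Theorem 1.1].

**(B)** Let $\mathcal F$ be a vector bundle on a flat projective family over a pointed curve $(T,0)$. If $H^1(\mathcal F_0)=0$, then every section of $\mathcal F_0$ extends to a section of $\mathcal F$ after shrinking $T$ [H1, Theorem III.12.11].

## 2. Embedded K3 carpets and their normal bundles

In this section we write down local equations for a carpet and compute the higher cohomology of its normal bundle.

### 2.1. Ribbons and their local equations

A *ribbon* on $S$ in $\mathbb P^N$ is a subscheme $\widetilde S$ such that $\mathcal I_S^2\subset\mathcal I_{\widetilde S}\subset\mathcal I_S$ and $L=\mathcal I_S/\mathcal I_{\widetilde S}$ is a line bundle on $S$. It is a *K3 carpet* if $\omega_{\widetilde S}\cong\mathcal O_{\widetilde S}$ and $H^1(\mathcal O_{\widetilde S})=0$. Every projective K3 carpet takes this form once an embedding is chosen.

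For a fixed $L$, the ideals of ribbons are exactly the kernels of surjections $\sigma:\mathcal I_S\to L$. Such a surjection is a nowhere vanishing section of $\mathcal N_S\otimes L$, and the ribbon determines it up to a scalar.

Near a point of $S$, choose generators $y,z_1,\dots,z_{N-3}$ of $\mathcal I_S$ such that $\sigma(y)$ generates $L$ and $\sigma(z_i)=0$. Complete them to local coordinates on $\mathbb P^N$ by $x=(x_1,x_2)$. Then
$$\mathcal I_S=(y,z_1,\dots,z_{N-3}),\qquad \mathcal I_{\widetilde S}=(y^2,z_1,\dots,z_{N-3}).\tag{2.1}$$
In particular, $\widetilde S$ is a local complete intersection.

**Lemma 2.1** (cf. [GP, Proposition 1.5]). *The ribbon $\widetilde S$ is a K3 carpet if and only if $L\cong K$.*

*Proof.* By (2.1), $\omega_{\widetilde S}$ is invertible and the ideal $L\subset\mathcal O_{\widetilde S}$ is its own annihilator. Hence
$$K\cong\mathcal Hom(\mathcal O_S,\omega_{\widetilde S})\cong L\otimes\omega_{\widetilde S}|_S.$$
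If $\omega_{\widetilde S}$ is trivial, this gives $L\cong K$. Conversely, if $L\cong K$, then $\omega_{\widetilde S}|_S$ is trivial. Its generator lifts to a generator of $\omega_{\widetilde S}$ because $H^1(K)=0$. Finally, $H^1(\mathcal O_{\widetilde S})=0$ because $H^1(K)=H^1(\mathcal O_S)=0$. ∎

### 2.2. Cohomology on the support

We recall the standard facts about $\mathbb F_e$ (see [H1, §V.2]). Let $f$ be a fibre and $C_0$ a section with $C_0^2=-e$. For $a\geq0$, pushing forward to $\mathbb P^1$ gives
$$H^i(\mathcal O_S(aC_0+bf))=\bigoplus_{j=0}^aH^i(\mathcal O_{\mathbb P^1}(b-je)).$$
This line bundle is globally generated if $b\geq ae$. It is very ample if and only if $a\geq1$ and $b>ae$. In particular, $H$ has no higher cohomology.

Since $-K=2C_0+(e+2)f$, we also get
$$h^1(K^{-2})=\max(0,2e-5)+\max(0,e-5),\qquad h^2(K^{-2})=0,\tag{2.2}$$
and $K^{-2}$ is globally generated for $e\leq2$.

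On $\mathbb P^2$, both $H$ and $K^{-2}$ are very ample and have no higher cohomology. In all cases $-K$ is effective and $H^0(\Omega_S)=H^1(\mathcal O_S)=H^2(\mathcal O_S)=0$.

**Lemma 2.2.** *The bundles $\mathcal N_S$ and $\mathcal N_S\otimes K$ have no higher cohomology.*

*Proof.* We use the Euler sequence and the normal sequence
$$0\to\mathcal O_S\to H^{\oplus N+1}\to T_{\mathbb P^N}|_S\to0,\qquad 0\to T_S\to T_{\mathbb P^N}|_S\to\mathcal N_S\to0.\tag{2.3}$$
By the first, $T_{\mathbb P^N}|_S$ has no higher cohomology. By the second, $H^2(\mathcal N_S)=0$ and
$$H^1(\mathcal N_S)\cong H^2(T_S)\cong H^0(\Omega_S\otimes K)^*.$$
The last group vanishes because $-K$ is effective and $H^0(\Omega_S)=0$.

By Serre duality, it remains to prove that $H^0(\mathcal N_S^*)=H^1(\mathcal N_S^*)=0$. Kodaira vanishing gives $H^0(H^{-1})=H^1(H^{-1})=0$. The dual Euler sequence then shows that $H^0(\Omega_{\mathbb P^N}|_S)=0$ and that $H^1(\Omega_{\mathbb P^N}|_S)$ is spanned by the restriction of the hyperplane class. This class maps to $c_1(H)\neq0$ in $H^1(\Omega_S)$, so $H^1(\Omega_{\mathbb P^N}|_S)\to H^1(\Omega_S)$ is injective. As $H^0(\Omega_S)=0$, both vanishings follow from the dual of the normal sequence. ∎

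### 2.3. The normal bundle of a carpet

Let $\widetilde S$ be a K3 carpet, defined by $\sigma:\mathcal I_S\to K$. Define $\beta:\mathcal N_{\widetilde S}\to K^{-2}$ by
$$\beta(\varphi)\big(\sigma(u)\otimes\sigma(v)\big)=\varphi(uv)|_S\qquad(u,v\in\mathcal I_S).$$
This is well defined: if $u\in\mathcal I_{\widetilde S}$, then $\varphi(uv)=v\varphi(u)$ vanishes on $S$, and likewise if $v\in\mathcal I_{\widetilde S}$. In the coordinates (2.1), with $K$ trivialized by $\sigma(y)$, the map is simply
$$\beta(\varphi)=\varphi(y^2)|_S.$$

**Proposition 2.3.** *The map $H^i(\mathcal N_{\widetilde S})\to H^i(K^{-2})$ induced by $\beta$ is surjective for $i=0$ and bijective for $i>0$.*

*Proof.* A local section $\varphi$ of $\mathcal N_{\widetilde S}$ is given by arbitrary values in $\mathcal O_{\widetilde S}$ on the regular sequence $y^2,z_1,\dots,z_{N-3}$. So $\beta$ is surjective, and its kernel $\mathcal M$ is defined by the condition $\varphi(y^2)\in y\,\mathcal O_{\widetilde S}$. It suffices to show that $\mathcal M$ has no higher cohomology.

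Differentiating equations along vector fields gives a map $T_{\mathbb P^N}|_{\widetilde S}\to\mathcal N_{\widetilde S}$. It kills $\partial_{x_1}$ and $\partial_{x_2}$, and it sends $c\,\partial_y+\sum c_i\partial_{z_i}$ to the homomorphism $y^2\mapsto2yc$, $z_i\mapsto c_i$. Its image is therefore $\mathcal M$, and locally
$$\mathcal M=\mathcal O_S\,\partial_y\ \oplus\ \bigoplus_i\mathcal O_{\widetilde S}\,\partial_{z_i}.\tag{2.4}$$
Thus the surjection $T_{\mathbb P^N}|_S\to\mathcal M\otimes\mathcal O_S$ has kernel $T_S$, so $\mathcal M\otimes\mathcal O_S=\mathcal N_S$.

Now tensor $0\to K\to\mathcal O_{\widetilde S}\to\mathcal O_S\to0$ with $\mathcal M$. The resulting map $\mathcal N_S\otimes K\to\mathcal M$ has cokernel $\mathcal N_S$ and sends $\xi\otimes\sigma(y)$ to $y\xi$. By (2.4), its kernel is generated by $\partial_y\otimes\sigma(y)$, which is the global section $\sigma$. We obtain the exact sequence
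$$0\to\mathcal O_S\xrightarrow{\ \sigma\ }\mathcal N_S\otimes K\to\mathcal M\to\mathcal N_S\to0.\tag{2.5}$$
The sheaf $\mathcal O_S$ has no higher cohomology, nor do $\mathcal N_S\otimes K$ and $\mathcal N_S$, by Lemma 2.2. Hence $\mathcal M$ has none. ∎

## 3. Counting embedded K3 carpets

We now deduce the count of carpets from Lemma 2.2. Nothing in this section is used later.

*Proof of Theorem 1.1.* The correspondence was established in §2.1, and vanishing nowhere is an open condition because $S$ is proper.

Let $\rho$ be the Picard number of $S$, and let $g=\chi(K\otimes H)$ be its sectional genus. By Riemann–Roch, $g=\frac12(a-1)(2b-2-ae)$ on $\mathbb F_e$ and $g=\frac12(d-1)(d-2)$ on $\mathbb P^2$. Since $T_S\otimes K\cong\Omega_S$, Lemma 2.2 and (2.3) give
$$h^0(\mathcal N_S\otimes K)=(N+1)g-\chi(K)-\chi(\Omega_S)=(N+1)g-1+\rho.$$
This proves both formulas, and it shows that there are no carpets on $\mathbb P^2$ when $d\leq2$. It remains to find a nowhere vanishing section in the other cases.

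Suppose that $S=\mathbb P^2$ and $d\geq3$, or that $S=\mathbb F_e$ and $a,b\geq2$. Here we argue as in [GGP] and [BMR]. By §2.2, $K\otimes H$ is globally generated, hence so is $\mathcal N_S\otimes K$ by (2.3). As $N+1\geq h^0(H)\geq6$, this bundle has rank at least $3$. A general section therefore vanishes nowhere.

In the remaining cases $S=\mathbb F_e$, and we may assume $a=1$, after exchanging the rulings of $\mathbb F_0$ if necessary. Then $H^0(\mathcal N_S\otimes K)$ is spanned by one non-zero section $\sigma$, and each fibre $\ell$ is a line. The bundle $\mathcal N_S|_\ell$ is the cokernel of
$$\mathcal O_\ell=\mathcal N_{\ell/S}\to\mathcal N_\ell=\mathcal O_\ell(1)^{\oplus N-1}.$$
This map is given by linear forms without a common zero. After a change of basis, these are the two coordinates on $\ell$ followed by zeros. Hence $\mathcal N_S|_\ell\cong\mathcal O_\ell(2)\oplus\mathcal O_\ell(1)^{\oplus N-3}$, and
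$$(\mathcal N_S\otimes K)|_\ell\cong\mathcal O_\ell\oplus\mathcal O_\ell(-1)^{\oplus N-3}.$$
If $\sigma$ vanished at a point of $\ell$, it would vanish along $\ell$ and give a non-zero section of $\mathcal N_S\otimes K(-\ell)$. Multiplying by $H^0(\mathcal O_S(\ell))$ would then give $h^0(\mathcal N_S\otimes K)\geq2$, a contradiction. ∎

## 4. Smoothings of K3 carpets

A *smoothing* of $\widetilde S$ is a closed subscheme $\mathcal X\subset\mathbb P^N\times T$, flat over a smooth connected pointed curve $(T,0)$, with $\mathcal X_0=\widetilde S$ and $\mathcal X_t$ smooth for $t\neq0$. A smoothing exists exactly when $[\widetilde S]$ lies in the closure of the open subset of the Hilbert scheme that parametrizes smooth subschemes. We first identify the smooth fibres.

**Lemma 4.1.** *In a smoothing of a K3 carpet on $S$, the fibres $\mathcal X_t$ with $t\neq0$ near $0$ are K3 surfaces.*

*Proof.* We have $h^1(\mathcal O_{\widetilde S})=0$, and $h^0(\mathcal O_{\widetilde S})=1$ because $H^0(K)=0$. By semicontinuity, nearby fibres are regular and connected. The sheaf $\omega_{\mathcal X/T}$ is invertible, since the fibres are local complete intersections. By (B), a generator of $\omega_{\widetilde S}\cong\mathcal O_{\widetilde S}$ extends to a section of $\omega_{\mathcal X/T}$. By properness, this section has no zeros on nearby fibres. ∎

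### 4.1. Carpets on $\mathbb P^2$ and on $\mathbb F_e$ with $e\leq2$

On these surfaces the smoothing comes directly from Proposition 2.3.

**Theorem 4.2.** *Let $\widetilde S\subset\mathbb P^N$ be a K3 carpet on $\mathbb P^2$, or on $\mathbb F_e$ with $e\leq2$. Then $[\widetilde S]$ is a smooth point of the Hilbert scheme, and $\widetilde S$ has a smoothing.*

*Proof.* By Proposition 2.3 and §2.2, $H^1(\mathcal N_{\widetilde S})\cong H^1(K^{-2})=0$. So $[\widetilde S]$ is a smooth point by (A).

By Bertini's theorem, there is a section $B\in H^0(K^{-2})$ whose zero scheme is a smooth curve. By Proposition 2.3, $B=\beta(\varphi)$ for some $\varphi\in H^0(\mathcal N_{\widetilde S})$. Choose a smooth connected curve $(T,0)$ in the Hilbert scheme passing through $[\widetilde S]$ and tangent to $\varphi$. Let $\mathcal X\to T$ be the corresponding family, and let $t$ be a local parameter at $0$.

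Fix $p\in S$ and work analytically near $(p,0)$, in the coordinates (2.1). By flatness, the ideal of $\mathcal X$ is generated by lifts
$$y^2-tF,\quad z_1-tG_1,\quad\dots,\quad z_{N-3}-tG_{N-3}$$
of the equations of $\widetilde S$. With $t$ suitably scaled, tangency to $\varphi$ gives $F|_{\widetilde S}=\varphi(y^2)$. Eliminate the $z_i$ using the last $N-3$ equations and the implicit function theorem. The family becomes the hypersurface
$$y^2=tF(x,y,t),\qquad F(x,0,0)=B(x).\tag{4.1}$$

At a singular point of a fibre with $t\neq0$, the Jacobian criterion gives $F_{x_1}=F_{x_2}=0$ and $2y=tF_y$. Then $tF=y^2=\frac12tyF_y$, so the three functions
$$F-\tfrac12yF_y,\qquad F_{x_1},\qquad F_{x_2}$$
all vanish at that point. Their values at $(p,0)$ are $B(p)$, $B_{x_1}(p)$ and $B_{x_2}(p)$. These are not all zero, by the choice of $B$.

So $(p,0)$ has a neighbourhood containing no singular point of any fibre with $t\neq0$. This holds for every $p\in S$, and $\mathcal X\to T$ is proper, so $\mathcal X_t$ is smooth for all small $t\neq0$. Smoothness of the fibre is a Zariski open condition on $T$. Removing finitely many points from $T$ therefore gives a smoothing. ∎

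### 4.2. Carpets on $\mathbb F_e$ with $e\geq3$

We reduce this case to the previous one by deforming the support together with the section $\sigma$.

**Lemma 4.3.** *Let $\widetilde S\subset\mathbb P^N$ be a K3 carpet on $\mathbb F_e$ with $e\geq3$. There is a flat family $\widetilde{\mathcal S}\subset\mathbb P^N\times T$, over a neighbourhood $T$ of $0\in\mathbb A^1$, whose central fibre is $\widetilde S$ and whose other fibres are K3 carpets on $\mathbb F_0$ or $\mathbb F_1$.*

*Proof.* Put $k=\lfloor e/2\rfloor$. Two coprime binary forms of degrees $k$ and $e-k$ give an exact sequence
$$0\to\mathcal O_{\mathbb P^1}(-e)\to\mathcal O_{\mathbb P^1}(-k)\oplus\mathcal O_{\mathbb P^1}(k-e)\to\mathcal O_{\mathbb P^1}\to0.$$
Multiplying its extension class by $t$ defines a rank two bundle $\mathcal E$ on $\mathbb P^1\times\mathbb A^1$. The smooth family $\mathcal S=\mathbb P(\mathcal E)\to\mathbb A^1$ has fibre $S=\mathbb F_e$ over $0$ and fibre $\mathbb F_{e-2k}$ elsewhere.

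The line bundle $H=\mathcal O_S(aC_0+bf)$ extends to $\mathcal S$ as $\mathcal O_{\mathbb P(\mathcal E)}(a)\otimes\mathcal O_{\mathbb P^1}(b)$. Since $H^1(H)=0$, the $N+1$ sections that embed $S$ extend by (B). Over a neighbourhood $T$ of $0$ they define a closed embedding $\mathcal S\subset\mathbb P^N\times T$.

By Lemma 2.2 and (B), the section $\sigma$ defining $\widetilde S$ extends to a section of $\mathcal N_{\mathcal S/\mathbb P^N\times T}\otimes\omega_{\mathcal S/T}$. After shrinking $T$, the extension vanishes nowhere, so it is a surjection $\mathcal I_{\mathcal S}\to\omega_{\mathcal S/T}$. Its kernel defines a subscheme $\widetilde{\mathcal S}$ with an exact sequence
$$0\to\omega_{\mathcal S/T}\to\mathcal O_{\widetilde{\mathcal S}}\to\mathcal O_{\mathcal S}\to0.$$
The outer terms are flat over $T$. Hence $\widetilde{\mathcal S}$ is flat over $T$, and the sequence stays exact on every fibre. The fibres are K3 carpets by Lemma 2.1, and the central one is the carpet defined by $\sigma$. ∎

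**Theorem 4.4.** *Every K3 carpet $\widetilde S\subset\mathbb P^N$ on $\mathbb F_e$ with $e\geq3$ has a smoothing.*

*Proof.* Take the family of Lemma 4.3. By Theorem 4.2, the points $[\widetilde{\mathcal S}_t]$ with $t\neq0$ lie in the closure of the locus of smooth subschemes. So does their limit $[\widetilde S]$. ∎

**Remark 4.5.** The double cover from which [BMR] starts can be recovered from the family of Theorem 4.2. Make the base change $t=s^2$ and normalize. In (4.1) this amounts to adjoining $w=y/s$, which gives the smooth family $w^2=F(x,sw,s^2)$. Its central fibre $w^2=B(x)$ is the K3 double cover of $S$ branched along $B=0$.

## 5. The Hilbert scheme at a K3 carpet

It remains to show that the Hilbert point is singular for $e\geq3$. We do this by comparing tangent spaces along the family of Lemma 4.3.

**Theorem 5.1.** *Let $\widetilde S\subset\mathbb P^N$ be a K3 carpet on $S$. The Hilbert scheme is singular at $[\widetilde S]$ if and only if $S=\mathbb F_e$ with $e\geq3$.*

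*Proof.* By Theorem 4.2, we need only treat $S=\mathbb F_e$ with $e\geq3$. The family of Lemma 4.3 is a flat family of local complete intersections. Its relative normal sheaf is therefore locally free and restricts to $\mathcal N_{\widetilde{\mathcal S}_t}$ on each fibre. Hence $\chi(\mathcal N_{\widetilde{\mathcal S}_t})$ is independent of $t$.

By Proposition 2.3 and (2.2), $H^2(\mathcal N_{\widetilde{\mathcal S}_t})$ vanishes for all $t$, and $H^1(\mathcal N_{\widetilde{\mathcal S}_t})$ vanishes for $t\neq0$. On the central fibre, however,
$$h^1(\mathcal N_{\widetilde S})=h^1(K^{-2})\geq2e-5>0.$$
It follows that $h^0(\mathcal N_{\widetilde S})>h^0(\mathcal N_{\widetilde{\mathcal S}_t})$ for every $t\neq0$. By (A), these are the dimensions of the tangent spaces to the Hilbert scheme. That dimension is constant near a smooth point, so $[\widetilde S]$ is singular. ∎

Together with Lemma 4.1 and Theorems 4.2 and 4.4, this proves Theorem 1.2.
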